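\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array,tabularx}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\rmax}{r_{\max}}
\newcommand{\pos}[1]{\|#1\|_+}

\title{Tight Regret Bounds for Network Revenue Management\\ under Arbitrary Demand via Balancing Certificates}
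\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regret of the best online policy against the hindsight optimum in network revenue management and online matching with finitely many request types. Matching upper and lower bounds have mostly been obtained one family of demand laws at a time. We determine the optimal regret, up to a factor that depends only on the network and its rewards, for \emph{every} demand process and every capacity vector. Demand may be nonstationary and arbitrarily correlated, and the horizon may be random. For all rewards outside finitely many hyperplanes, one simple randomized policy attains this order, using only forecasts of total demand. A guarantee of this kind was known for one resource with two fares. Our factor is inversely proportional to a reward gap of the network, and no policy based on such forecasts can improve this dependence. As applications, we find the exact regret exponent for Poisson demand with power-law rates, and we obtain constant-factor optimal regret in dynamic matching with arbitrary arrivals. The proofs use balancing certificates: every randomized rule certifies a lower bound for all policies, and a balanced rule nearly meets its own certificate.
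\end{abstract}

\section{Introduction}\label{sec:intro}

In network revenue management, a seller with fixed stocks of several resources receives requests one at a time and must serve or reject each on arrival. The regret of a policy is the expected reward that it loses against a seller who knows all requests in advance. The multi-secretary problem is the case of one resource. The basic questions are how large the optimal regret is, and which policy attains it.

For i.i.d.\ requests the answers are known in many cases. With finitely many request types the regret is bounded \citep{AG19,BW20,VB21}. With continuous values it can be logarithmic \citep{Lueker98,Bray25} or polynomial \citep{BKK24}. For value distributions with a support gap, \citet{BKK24} and \citet{JMZ25} prove an $O((\log T)^2)$ bound. \citet{Zhang26} proves the matching lower bound by constructing an explicit subsolution of the Bellman recursion. Each of these tight results rests on an analysis tailored to its family of distributions.

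Much less is known for demand that is not i.i.d., even with finitely many types. Constant regret persists under sufficient conditions that allow some time variation and some dependence \citep{VB21,BF25,LWZ24}. Without them the optimal regret can be linear in the horizon \citep{CCG25}. For an arbitrary demand process, the only previous constant-factor result we know is that of \citet{ZSQH16}. Their regret-parity policy is within a factor of two of the optimal regret for one resource and two fare classes. Their extension to more classes imposes an additional fairness constraint.

Our main result settles the order of the optimal regret for all networks and all demand processes. We define a number $\cB$ by a forward simulation that involves no optimization over policies. For generic rewards, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
 \gamma\,\cB\;\le\;\Reg^\star\;\le\;\Reg^{\mathrm{bal}}\;\le\;K(L+1)\,\rmax\,\cB .
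\end{equation}
Here $\Reg^\star$ is the optimal regret and $\Reg^{\mathrm{bal}}$ is the regret of an explicit balancing policy. The number $K$ bounds the actions available to a request, $L$ bounds the resource units used by an action, $\rmax$ is the largest reward, and $\gamma>0$ is a reward gap of the network. None of the four depends on the demand process, the horizon or the capacities. In particular, bounded regret is achievable on a family of instances if and only if $\cB$ is bounded on it, and then the balancing policy achieves it.

Genericity excludes finitely many hyperplanes of reward vectors. It places no condition on capacities or demand, so the fluid relaxation may be degenerate. For one resource it means that the fares are positive and distinct. When rewards are not generic, \eqref{eq:intro} still holds after minimizing over the ways of breaking ties in hindsight.

The balancing policy needs only the conditional law of the total demand vector. It ignores the order of future arrivals and the way information will be revealed. Among policies with this information, the ratio $\rmax/\gamma$ implied by \eqref{eq:intro} has the best possible order (Theorem~\ref{thm:limits}). Table~\ref{tab:summary} compares our results with earlier ones.

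\begin{table}[ht]
\centering
\caption{Known and new results with finitely many types. The new bounds are for generic rewards, with $\Gamma=K(L+1)\rmax/\gamma$.}
\label{tab:summary}
\small
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{0.27\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.27\textwidth}}
\toprule
Setting & Known & New\\
\midrule
Arbitrary demand, one resource, two fares & $2\,\Reg^\star$ \citep{ZSQH16} & --\\
Arbitrary demand, any network & $\Reg^\star+\eps T$ \citep{CCG25} & $\Gamma\,\Reg^\star$, Theorem~\ref{thm:main}\\
Poisson demand, power-law rates & $O(1)$ for constant rates \citep{BW20,VB21} & $\Theta(T^\vartheta)$ with explicit $\vartheta$, Theorem~\ref{thm:poisson}\\
Dynamic matching & $O(1)$ for i.i.d.\ arrivals in general position \citep{KAG24,Gupta24} & Factor $\Gamma$ for arbitrary arrivals, Theorem~\ref{thm:matching}\\
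\bottomrule
\end{tabularx}
\end{table}

Our results concern finitely many types, so they complement the continuous-value theorem of \citet{Zhang26} and do not imply it. Theorem~\ref{thm:limits} shows that, for arbitrary demand, forecasts of total demand cannot give a constant ratio over a continuum of values.

\subsection{Matching bounds by balancing certificates}

Let $Y_a$ be the number of times the hindsight optimum uses action $a$. Rejecting a request of a given type counts as an action. The proof has two steps.

The first step removes the network. Up to constants, regret equals the number of times that actions are used beyond their hindsight counts. In one direction, the hindsight integer program has a sharp maximum, uniformly in its right-hand side. In the other, a rule that ignores capacity can be made feasible at a cost proportional to its excess counts. The problem then separates by request type.

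The second step solves the separated problem. Let $p_t(a)$ be the conditional probability that one more use of $a$ would exceed $Y_a$. Suppose that a rule picks $a$ with probability $\alpha_t(a)$. Its expected cost at time $t$ is $\sum_a\alpha_t(a)p_t(a)$. We show that the smallest summand,
\[
 \min_a\ \alpha_t(a)\,p_t(a),
\]
accumulates to a lower bound on the cost of \emph{every} rule. We call this bound the rule's certificate. Choosing $\alpha_t(a)$ proportional to $1/p_t(a)$ makes the summands equal, and the rule is then within a factor $K$ of its certificate. Like a Bellman certificate, this gives a lower bound for all policies at once. Here the certificate is generated automatically by the demand process.

\subsection{Additional related literature}

Cost balancing, and the argument that charges costs according to which of two policies is ahead, are due to \citet{LPRS07} and \citet{LRST08} in inventory control. \citet{ZSQH16} brought them to revenue management. Proposition~\ref{prop:comparison} is a many-action form of that argument. The main new step is the reduction to a fixed hindsight target, which makes balancing applicable to networks. The reduction uses the test sets of \citet{Graver75}. \citet{LZZ26} apply cost balancing to a different question, the timing of matches.

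Our policy is a relative of the Bayes selector of \citet{VB21}, which takes the action least likely to disagree with hindsight. It is also related to the simulation policy RAMS of \citet{BKK24}, which minimizes the expected loss from such a disagreement. Both can have regret of order $\sqrt T$ on instances whose optimal regret is at most one (Proposition~\ref{prop:greedy}).

For correlated demand, \citet{Jiang23} approximates the optimal \emph{reward} under Markovian arrivals. \citet{CCG25} come within $\eps T$ of the optimal policy under general correlations, with a running time exponential in a power of $1/\eps$. These guarantees cover reward structures that ours does not, but they do not identify the order of a sublinear regret.

\subsection{Organization}

Section~\ref{sec:model} gives the model and Section~\ref{sec:framework} develops the certificates. Section~\ref{sec:main} proves the main theorem and its consequences. Section~\ref{sec:limits} shows what cannot be improved. Appendices~\ref{app:poisson} and~\ref{app:matching} treat Poisson demand and dynamic matching.

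\section{Model setup}\label{sec:model}

There are $m$ resources with capacities $b\in\Z_+^m$, and $n$ request types. Type $j$ has a finite action set $\cA_j$. These sets are disjoint, and $\cA$ is their union. Action $a$ earns $r_a\ge0$ and consumes $A_a\in\Z_+^m$, the column $a$ of a matrix $A$. Each $\cA_j$ contains a rejection, which earns and consumes nothing. We call $(A,r)$ the \emph{network}, assume $r\ne0$, and put
\[
 K:=\max_j|\cA_j|,\qquad L:=\max_a\|A_a\|_1,\qquad \rmax:=\max_ar_a,\qquad d:=|\cA|.
\]
Network revenue management is the case $K=2$. Online matching is the case $L=1$.

A \emph{demand process} is a filtration $(\cF_t)_{t\ge1}$ together with an adapted sequence $J_t\in\{0,1,\dots,n\}$. A request of type $J_t$ arrives at time $t$, and $J_t=0$ means that there is none. The filtration may carry side information, and $\cF_\infty$ denotes its limit. Let $N_j:=\#\{t:J_t=j\}$. We assume only that $\bar N:=\E\sum_jN_j<\infty$. Demand does not depend on the seller's decisions. All sums over $t$ run over the times with $J_t\ne0$.

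A \emph{rule} chooses $a_t\in\cA_{J_t}$ using $\cF_t$ and a private random seed independent of $\cF_\infty$. A \emph{policy} is a rule whose final vector of action counts lies almost surely in
\[
 \cX(N,b):=\Big\{x\in\Z_+^{\cA}:\ Ax\le b,\ \ \sum_{a\in\cA_j}x_a=N_j\ \text{ for all }j\Big\}.
\]
The hindsight value is $\OPT:=\max\{r\cdot x:x\in\cX(N,b)\}$. For a policy $\pi$ with counts $x$, define
\[
 R^\pi:=\OPT-r\cdot x,\qquad \Reg^\pi:=\E R^\pi,\qquad \Reg^\star:=\inf_\pi\Reg^\pi .
\]

For $g\in\R^{\cA}$, write $\pos g:=\sum_a(g_a)^+$. If the coordinates of $g$ sum to zero, then $\pos g=\pos{-g}=\|g\|_1/2$.

We next define the reward gap. Let $\Lambda$ be the lattice of $g\in\Z^{\cA}$ whose coordinates sum to zero on each $\cA_j$. Write $g\sqsubseteq g'$ if every coordinate of $(g,Ag)$ lies between zero and the corresponding coordinate of $(g',Ag')$. The \emph{Graver basis} $\cG$ is the set of $\sqsubseteq$-minimal nonzero elements of $\Lambda$. It is finite, and every $g'\in\Lambda$ is a sum of elements $g\in\cG$ with $g\sqsubseteq g'$ \citep{Graver75}. Define
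\begin{equation}\label{eq:gamma}
 \gamma:=\min\Big\{\frac{|r\cdot g|}{\pos g}:\ g\in\cG,\ r\cdot g\neq0\Big\}\in(0,\rmax],
 \qquad
 \Gamma:=\frac{K(L+1)\rmax}{\gamma}.
\end{equation}
The rewards are \emph{generic} if $r\cdot g\ne0$ for all $g\in\cG$. Every $g\in\cG$ is nonzero at some action other than a rejection, so the generic reward vectors are dense.

For example, take the multi-secretary problem with values $r_1>\dots>r_n>r_{n+1}:=0$. Up to sign, a Graver vector either accepts one more request or exchanges one accepted type for another. The rewards are therefore generic, and $\Gamma\le8r_1/\min_j(r_j-r_{j+1})$.

\section{Common balancing-certificate framework}\label{sec:framework}

This section concerns rules, so capacities play no part. Let $y^t$ be the action counts of a rule after time $t$, and let $y$ be its final counts.

Suppose that the $u$-th use of action $a$ costs $c(a,u)\ge0$, where each $c(a,u)$ is bounded and $\cF_\infty$-measurable. Define
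\[
 \cC(y):=\sum_{a\in\cA}\sum_{u=1}^{y_a}c(a,u),\qquad \cC^\star:=\inf_{\text{rules}}\E\,\cC(y).
\]
The main example is \emph{tracking} an $\cF_\infty$-measurable target $Y\in\Z_+^{\cA}$. There $c(a,u)=\1\{u>Y_a\}$ and $\cC(y)=\pos{y-Y}$.

\subsection{The certificate}

Call a rule \emph{sequential} if it draws $a_t$, using fresh randomness, from a distribution $\alpha_t$ on $\cA_{J_t}$ that is determined by $\cF_t$ and its earlier choices. Put
\[
 p_t(a,u):=\E[c(a,u)\mid\cF_t],\qquad p_t(a):=p_t(a,\,y^{t-1}_a+1).
\]

\begin{proposition}[Comparison principle]\label{prop:comparison}
Every sequential rule satisfies
\begin{equation}\label{eq:comparison}
 \E\,\cC(y)=\E\sum_t\sum_{a\in\cA_{J_t}}\alpha_t(a)p_t(a)
 \qquad\text{and}\qquad
 \E\sum_t\min_{a\in\cA_{J_t}}\alpha_t(a)p_t(a)\le\cC^\star .
\end{equation}
\end{proposition}

\begin{proof}
Run an arbitrary competing rule on the same demand, with an independent seed. Denote its counts by $w^t$ and $w$. Let $\mathcal H_t$ be generated by $\cF_t$, the competitor's seed, and the randomness used by the sequential rule before time $t$. Then $\alpha_t$, $y^{t-1}$ and $w^t$ are $\mathcal H_t$-measurable.

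The seeds are independent of $\cF_\infty$, so $\E[c(a,u)\mid\mathcal H_t]=p_t(a,u)$. The draw at time $t$ uses randomness independent of $\mathcal H_t\vee\cF_\infty$. Hence
\begin{equation}\label{eq:one-step}
 \E\big[\1\{a_t=a\}\,c(a,y^{t-1}_a+1)\,\big|\,\mathcal H_t\big]=\alpha_t(a)p_t(a).
\end{equation}
Summing over $a$ and $t$ gives the identity in \eqref{eq:comparison}.

Now let $J_t=j$. After its decision at time $t$, the competitor has handled one more type-$j$ request than the sequential rule had before time $t$. Thus $y_a^{t-1}<w_a^t$ for some $a\in\cA_j$, and
\[
 \min_{a\in\cA_j}\alpha_t(a)p_t(a)\le\sum_{a\in\cA_j}\1\{y_a^{t-1}<w_a^t\}\,\alpha_t(a)p_t(a).
\]
The indicators are $\mathcal H_t$-measurable. By \eqref{eq:one-step},
\[
 \E\sum_t\min_a\alpha_t(a)p_t(a)
 \le\E\sum_t\sum_a\1\{a_t=a,\ y_a^{t-1}+1\le w_a^t\}\,c(a,y_a^{t-1}+1).
\]
On each sample path, a term $c(a,u)$ appears on the right at most once, namely when the sequential rule uses $a$ for the $u$-th time. It appears only if $u\le w_a^t\le w_a$. The right side is therefore at most $\E\,\cC(w)$.
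\end{proof}

\subsection{Balanced rules}

The \emph{balanced rule} is the sequential rule with
\begin{equation}\label{eq:balanced}
 \alpha_t(a):=\frac{z_t}{p_t(a)},\qquad z_t:=\Big(\sum_{a\in\cA_{J_t}}\frac1{p_t(a)}\Big)^{-1}.
\end{equation}
If some $p_t(a)$ vanishes, it chooses the first such action, and we set $z_t:=0$. In both cases $\alpha_t(a)p_t(a)=z_t$ for all $a\in\cA_{J_t}$. Its certificate is
\[
 \cB:=\E\sum_tz_t .
\]
A sequential rule is \emph{$\eta$-balanced} if, at every time, the numbers $\alpha_t(a)p_t(a)$ differ from one another by at most $\eta$.

\begin{corollary}\label{cor:balanced}
The balanced rule satisfies $\cB\le\cC^\star\le\E\,\cC(y)\le K\cB$. An $\eta$-balanced rule satisfies $\E\,\cC(y)\le K\cC^\star+K\eta\bar N$.
\end{corollary}

\begin{proof}
The inner sum in \eqref{eq:comparison} has at most $K$ terms. They are equal in the first case, and each is within $\eta$ of the smallest in the second.
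\end{proof}

Approximate balance can be reached by simulation, without estimating any probability. Suppose that we track a target $Y$ and can sample from an $\cF_t$-measurable approximation of its conditional law. The \emph{cyclic rule with $M$ scenarios} acts as follows at time $t$.
\begin{enumerate}[leftmargin=2em,itemsep=0pt]
\item Arrange $\cA_{J_t}$ in a cycle, and take the first action as the candidate.
\item Draw $M$ independent scenarios $Y'$ in turn. After each one, if the current candidate $a$ has $Y'_a\le y_a^{t-1}$, replace it by the next action in the cycle.
\item Choose the candidate that was held just before a uniformly random one of the $M$ draws.
\end{enumerate}

\begin{lemma}[Balancing by simulation]\label{lem:cyclic}
If the sampled law is always within total variation distance $\delta$ of the true conditional law, then the cyclic rule is $(1/M+\delta)$-balanced.
\end{lemma}

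\begin{proof}
Condition on $\cF_t$ and the earlier choices. Let $p'(a)$ be the probability that a scenario has $Y'_a\le y_a^{t-1}$, so that $|p'(a)-p_t(a)|\le\delta$. The expected number of times that the candidate leaves $a$ is $M\alpha_t(a)p'(a)$. Since the candidate moves around a cycle, the numbers of departures from two actions differ by at most one. Thus the products $\alpha_t(a)p'(a)$ differ by at most $1/M$. Replacing $p'$ by $p_t$ changes the difference for $a\ne a'$ by at most $\delta(\alpha_t(a)+\alpha_t(a'))\le\delta$.
\end{proof}

\section{Arbitrary demand processes}\label{sec:main}

\subsection{Candidate policy}

A \emph{hindsight target} is an $\cF_\infty$-measurable maximizer $Y$ of $r\cdot x$ over $\cX(N,b)$. Let $\cB(Y)$ be the certificate of the balanced rule that tracks $Y$. For this rule,
\[
 p_t(a)=\Prob(Y_a\le u\mid\cF_t)\quad\text{evaluated at }u=y_a^{t-1}.
\]
The \emph{balancing policy} runs this rule. It executes the chosen action if the remaining capacity allows it, and otherwise rejects the request. The rule is not told about these forced rejections, so $y^t$ counts chosen actions. The target always refers to the initial capacity $b$.

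\subsection{Deterministic estimates}

The next two lemmas compare lost reward with tracking error. Neither involves probability.

\begin{lemma}[Sharpness]\label{lem:sharp}
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Let $x\in\cX(N,b)$, and let $Y$ be an optimal solution nearest to $x$ in $\ell_1$. Then $\OPT-r\cdot x\ge\gamma\pos{x-Y}$. For generic rewards the optimal solution is unique.
\item Let the rewards be generic. For all real $N,b\ge0$, the linear relaxation of the hindsight problem has a unique optimal solution $\bar x=\bar x(N,b)$. Every feasible point $x$ of the relaxation satisfies $r\cdot(\bar x-x)\ge\gamma\pos{x-\bar x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $Y-x=\sum_kg^k$ with $g^k\in\cG$ and $g^k\sqsubseteq Y-x$. Coordinatewise, $Y-g^k$ lies between $x$ and $Y$, and $A(Y-g^k)$ lies between $Ax$ and $AY$. Hence $Y-g^k\in\cX(N,b)$, and optimality gives $r\cdot g^k\ge0$. Equality would make $Y-g^k$ an optimal solution nearer to $x$. Therefore $r\cdot g^k\ge\gamma\pos{g^k}$. Summing over $k$ proves the inequality.

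If $x$ and $Y$ are distinct optimal solutions, the same decomposition gives numbers $r\cdot g^k\ge0$ with sum zero. This is impossible for generic rewards.

(ii) Let $\bar x$ be any optimal solution and put $h:=\bar x-x$. Consider the vectors $g$ in the real span of $\Lambda$ for which each coordinate of $(g,Ag)$ is zero or has the sign of the corresponding coordinate of $(h,Ah)$. They form a rational polyhedral cone, which is generated by its points in $\Lambda$ and hence by its points in $\cG$. So $h$ is a nonnegative combination of Graver vectors $g$ in this cone. For each of them, $\bar x-\eps g$ is feasible for small $\eps>0$. Thus $r\cdot g\ge0$, and genericity gives $r\cdot g\ge\gamma\pos g$. Summing proves the inequality, which implies uniqueness.
\end{proof}

\begin{lemma}[Repair]\label{lem:repair}
Let $y$ count the actions chosen by a rule. Let $x$ count the actions executed when every choice that does not fit is replaced by a rejection. For every $Y\in\cX(N,b)$,
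\[
 r\cdot(Y-x)\le(L+1)\,\rmax\,\pos{y-Y}.
\]
\end{lemma}

\begin{proof}
First, $r\cdot(Y-y)\le\rmax\pos{Y-y}=\rmax\pos{y-Y}$.

Let $\nu_i$ be the number of chosen actions for which too little of resource $i$ remained, and suppose $\nu_i\ge1$. The first of these, together with the actions executed before it, needs at least $b_i+1$ units of $i$. Each later one needs at least one unit. Hence $(Ay)_i\ge b_i+\nu_i$. Since $AY\le b$, we obtain, for every $i$,
\begin{equation}\label{eq:blocked}
 \nu_i\le\sum_aA_{ia}(y_a-Y_a)^+ .
\end{equation}
Summing over $i$ shows that at most $L\pos{y-Y}$ choices are replaced. Each replacement loses at most $\rmax$.
\end{proof}

\subsection{The regret bounds}

\begin{theorem}[Optimal regret under arbitrary demand]\label{thm:main}
For every network, every capacity vector and every demand process,
\begin{equation}\label{eq:main}
 \gamma\,\inf_Y\cB(Y)\;\le\;\Reg^\star\;\le\;K(L+1)\,\rmax\,\inf_Y\cB(Y),
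\end{equation}
where $Y$ ranges over the hindsight targets. The balancing policy with target $Y$ has regret at most $K(L+1)\rmax\,\cB(Y)$.

If the rewards are generic, then the target is unique and is a function of $N$ and $b$, and
\[
 \Reg^{\mathrm{bal}}\le\Gamma\,\Reg^\star .
\]
\end{theorem}

\begin{proof}
Fix a hindsight target $Y$. By Lemma~\ref{lem:repair} and Corollary~\ref{cor:balanced}, the balancing policy has regret at most
\[
 (L+1)\,\rmax\,\E\pos{y-Y}\le K(L+1)\,\rmax\,\cB(Y).
\]

For the lower bound, take any policy $\pi$. By fixing its seed, we may assume that it is deterministic without increasing its regret. Its counts $x$ are then $\cF_\infty$-measurable. Let $Y$ be the lexicographically first optimal solution nearest to $x$. This is a hindsight target. A policy is also a rule, so Lemma~\ref{lem:sharp}(i) and Corollary~\ref{cor:balanced} give
\[
 \Reg^\pi\ge\gamma\,\E\pos{x-Y}\ge\gamma\,\cC^\star\ge\gamma\,\cB(Y).
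\]
This proves \eqref{eq:main}. The last assertion follows from the uniqueness in Lemma~\ref{lem:sharp}(i).
\end{proof}

\subsection{Consequences}

The policy can be run with an imperfect simulator. It can also use linear programs in place of integer programs.

\begin{corollary}[Implementation]\label{cor:implementation}
Let the rewards be generic. Suppose that a simulator samples $N$ from a law within total variation distance $\delta$ of its conditional law given $\cF_t$. The repaired cyclic rule solves $M$ hindsight problems per request and has regret at most
\[
 \Gamma\,\Reg^\star+K(L+1)\,\rmax\,(1/M+\delta)\,\bar N .
\]
If it solves only their linear relaxations and rounds down, the bound increases by at most $3d\,\Gamma\rmax$.
\end{corollary}

\begin{proof}
For the hindsight target, $\cC^\star\le\Reg^\star/\gamma$ by Lemma~\ref{lem:sharp}(i). Now apply Lemma~\ref{lem:cyclic}, Corollary~\ref{cor:balanced} and Lemma~\ref{lem:repair}.

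For the second claim, round down the coordinates of $\bar x(N,b)$ other than the rejections, and assign the remainders to the rejections. The result $\widetilde Y$ lies in $\cX(N,b)$, and
\begin{equation}\label{eq:rounding}
 \pos{\bar x-\widetilde Y}\le d,\qquad r\cdot\widetilde Y\le\OPT\le r\cdot\bar x\le r\cdot\widetilde Y+d\,\rmax .
\end{equation}
By Lemma~\ref{lem:sharp}(ii), the counts $x$ of any policy $\pi$ satisfy $\pos{x-\widetilde Y}\le d+(R^\pi+d\rmax)/\gamma$. For the target $\widetilde Y$ we therefore have $\cC^\star\le(\Reg^\star+2d\rmax)/\gamma$. Repeat the first argument with this target, and add $\OPT-r\cdot\widetilde Y\le d\rmax$.
\end{proof}

Constant-regret bounds in the literature are usually uniform over bounded rewards. In that form our guarantee needs neither genericity nor a reward gap.

\begin{corollary}[Uniformity over rewards]\label{cor:uniform}
Fix the action sets and $A$, and let $\mathcal R$ be the set of reward vectors with $\rmax\le1$. There is a constant $C$ with the following property. For each $r\in\mathcal R$ there is a way of breaking hindsight ties such that, for all capacities and demand processes, the balancing policy has regret at most $C\sup_{r'\in\mathcal R}\Reg^\star(r')$.
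\end{corollary}

\begin{proof}
Group the generic vectors $r'\in\mathcal R$ into finitely many classes according to the signs of $r'\cdot g$ for $g\in\cG$. By Graver decomposition, a feasible point is optimal exactly when no feasible step $g\in\cG$ improves it. So all vectors in a class have the same target. Fix one representative of each class.

Given $r$, choose a class whose closure contains $r$, with representative $r'$ and target $Y$. By continuity, $Y$ is also optimal for $r$. Theorem~\ref{thm:main}, applied to $r$ and then to $r'$, bounds the regret by
\[
 K(L+1)\,\cB(Y)\le K(L+1)\,\Reg^\star(r')/\gamma(r').
\]
Take the largest of these finitely many constants.
\end{proof}

The guarantee also extends from the mean to moments and tail probabilities.

\begin{corollary}[Risk measures]\label{cor:risk}
Let the rewards be generic, and let $\Psi:\R_+\to\R_+$ be nondecreasing with $\Psi(0)=0$. There is a repaired balanced rule $\pi$ with
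\[
 \E\,\Psi\Big(\frac{R^\pi}{d\,\Gamma}\Big)\le Kd\,\inf_{\pi'}\E\,\Psi(R^{\pi'}).
\]
\end{corollary}

\begin{proof}
Use the costs $c(a,u)=\Psi(\gamma(u-Y_a)^+)-\Psi(\gamma(u-1-Y_a)^+)$. Then $\cC(y)=\sum_a\Psi(\gamma(y_a-Y_a)^+)$, so
\[
 \Psi\big(\gamma\pos{y-Y}/d\big)\le\cC(y)\le d\,\Psi\big(\gamma\pos{y-Y}\big).
\]
The upper inequality and Lemma~\ref{lem:sharp}(i) give $\cC^\star\le d\inf_{\pi'}\E\Psi(R^{\pi'})$. The lower inequality and Lemma~\ref{lem:repair} give $\Psi(R^\pi/(d\Gamma))\le\cC(y)$. Apply Corollary~\ref{cor:balanced}.
\end{proof}

\section{Limits of forecast-based policies}\label{sec:limits}

In this section the seller observes only the requests.

\subsection{Greedy use of forecasts}

We first show that the standard hindsight-based policies do not satisfy Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:greedy}
For one resource and fares $2$ and $1$, there are instances with horizon $O(T)$ and $\Reg^\star\le1$ on which the Bayes selector and RAMS, with exact conditional expectations, have regret $\Omega(\sqrt T)$.
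\end{proposition}

\begin{proof}
Let the capacity be $k$ and put $T=2k^2$. Low fares arrive in periods $1,\dots,\tau$, where $\tau$ is the minimum of $T$ and a geometric variable with mean $T$. Independently, with probability $1/k$, a batch of $k$ high fares arrives after period $T$. Accepting every request that fits has regret at most $k\cdot(1/k)=1$.

Consider a low fare in a period $t\le T-k$ when nothing has been sold. Accepting disagrees with hindsight exactly when the high fares arrive, which has probability $1/k$. Rejecting disagrees only if $\tau<t+k$, which has conditional probability at most $k/T=1/(2k)$. Either disagreement costs one, so both policies reject. With probability tending to $1-e^{-1}$, we have $k\le\tau\le T-k$ and no high fare arrives. On this event both policies lose $k$.
\end{proof}

\subsection{The reward gap}

Call a policy \emph{forecast-based} if its decision at time $t$ is determined by the network, the capacities, its seed, the requests so far, and the conditional laws of $N$ given $\cF_1,\dots,\cF_t$. For generic rewards the balancing policy is forecast-based. Say that such a policy has \emph{ratio $C$} on a network if, for some $C'$, its regret is at most $C\,\Reg^\star+C'$ for all capacities and demand processes.

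\begin{theorem}[Lower bounds on the ratio]\label{thm:limits}
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For $0<\eps\le1/2$, there is a generic network with $K=L=2$, $1\le\rmax\le2$ and $\gamma=\eps/3$ on which every forecast-based ratio is at least $(1-\eps)/\eps$. The balancing policy has ratio at most $36/\eps$ there.
\item There is a nongeneric network on which no forecast-based policy has a finite ratio.
\item For $0<\eta<1$, in the multi-secretary problem with values $1$, $1-\eta^{3/2}$ and $1-\eta$, every forecast-based ratio is at least $(1-\eta)/(2\sqrt\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each resource has capacity $k$, and requests come in batches of $k$ identical copies. In each part we use an \emph{early} and a \emph{late} process. They have the same first batch and the same law of $N$, and differ only in the order of the later batches. A forecast-based policy thus accepts the same expected number $v$ of requests from the first batch under both. We let $k\to\infty$ to remove $C'$.

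(i) There are two resources. Products $1$ and $2$ use one unit of resource $1$ and of resource $2$, respectively, and pay $1$. Product $3$ uses one unit of each and pays $2-\eps$. In acceptance coordinates, the Graver vectors are, up to sign,
\[
 e_1,\quad e_2,\quad e_3,\quad e_3-e_1,\quad e_3-e_2,\quad e_3-e_1-e_2 .
\]
Hence $\gamma=\eps/3$ and $\Gamma\le36/\eps$.

The first batch is of product $3$. One later batch is of product $1$, and the other is of product $Z$, where $Z$ is uniform on $\{2,3\}$. The batch of $Z$ comes second in the early process and last in the late process.

In the early process, rejecting the first batch and then observing $Z$ gives zero regret. The given policy loses $\eps$ on each first-batch acceptance when $Z=2$. Therefore $\eps v/2\le C'$.

In the late process, accepting the whole first batch gives $\Reg^\star\le\eps k/2$. Suppose that the given policy accepts $x$ requests from the first batch and $u\le k-x$ of product $1$. It loses at least $k-x-u$ if $Z=2$, and at least $(1-\eps)u$ if $Z=3$. Its regret is therefore at least $(1-\eps)(k-v)/2$. Since $v$ is bounded, $C\ge(1-\eps)/\eps$.

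(ii) Take the same network with $\eps=0$. Add a product $4$ that uses one unit of resource $1$ and pays $2$. In both processes, with probability $\delta$, replace the two later batches by a batch of product $4$ followed by a batch of product $2$.

The early process still has $\Reg^\star=0$, and the given policy has regret at least $\delta v$. So $v$ is bounded. The late process has $\Reg^\star\le\delta k$, and the given policy has regret at least $(1-\delta)(k-v)/2$. Thus $C\ge(1-\delta)/(2\delta)$ for every $\delta\in(0,1)$.

(iii) Put $\eps=\eta^{3/2}$. The first batch has value $1-\eps$. One later batch has value $1-\eta$. The other has value $1$ with probability $1-\eta$, and otherwise consists of empty periods. This uncertain batch comes second in the early process and last in the late process. In both, $\E\,\OPT=k(1-\eta\eps)$.

In the early process, a unit kept after the first batch can earn $1-\eta^2$ in expectation. So $\Reg^\star\le k\eta^2$, while the given policy has regret at least $(1-\eta)\eps v$.

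In the late process, such a unit earns at most $1-\eta$ in expectation. So the given policy has regret at least $(k-v)\eta(1-\eps)$, while accepting the first batch gives $\Reg^\star\le k\eps$.

One of $v$ and $k-v$ is at least $k/2$. Hence
\[
 C\ge\frac12\min\Big\{\frac{(1-\eta)\eps}{\eta^2},\ \frac{(1-\eps)\eta}{\eps}\Big\}=\frac{1-\eta}{2\sqrt\eta}.\qedhere
\]
\end{proof}

\section{Conclusion}

With finitely many request types, the optimal regret is equivalent to the cost of tracking a hindsight allocation, whatever the demand process. A balanced rule estimates that cost from both sides and attains it up to a constant. For generic rewards, forecasts of total demand are thus enough for order-optimal regret, and the order of future arrivals can be ignored.

Theorem~\ref{thm:limits} marks the boundary of this principle. As rewards approach a tie, a policy must also know when uncertainty will be resolved. Whether an efficient policy with that information can achieve a constant ratio for continuous values and arbitrary demand is a question we leave open.

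\appendix

\section{Poisson demand with power-law rates}\label{app:poisson}

Fix a generic network. Let $s\in[0,1]$ denote the time to go. Requests of the different types form independent Poisson processes, and the expected number of type-$j$ requests in the last $s$ units of time is
\[
 \mu_j(s)=T\lambda_js^{\beta_j},\qquad \lambda_j,\beta_j>0 .
\]
Constant rates correspond to $\beta_j=1$. The capacity is $b=\lfloor T\rho\rfloor$ for a fixed $\rho\in\R_+^m$. This fits Section~\ref{sec:model} with $\cF_t$ the history up to the $t$-th arrival. In this appendix, constants may depend on $A,r,\lambda,\beta,\rho$, but not on $T$.

The map $\bar x(N,b)$ of Lemma~\ref{lem:sharp}(ii) is linear on each of finitely many closed polyhedral cones, one for each optimal basis. By uniqueness it is continuous, and hence Lipschitz. So there are $\eps_0>0$ and a continuous, piecewise linear, positively homogeneous map $G$ such that
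\begin{equation}\label{eq:local}
 \bar x(T\lambda+\xi,T\rho)=T\bar x(\lambda,\rho)+G(\xi)\qquad\text{whenever }\|\xi\|_1\le\eps_0T .
\end{equation}
Write $i\to j$ if $G_a$ depends on $\xi_i$ for some $a\in\cA_j$. This means that demand of type $i$ affects how the hindsight solution treats type $j$. Define
\[
 \vartheta:=\max\Big\{\frac{\beta_j-\beta_i}{2\beta_j-\beta_i}:\ i\to j,\ \beta_j>\beta_i\Big\},
\]
with $\vartheta:=0$ if there is no such pair.

\begin{theorem}[Regret exponent]\label{thm:poisson}
For every $\rho$, including degenerate ones, $1+\Reg^\star=\Theta(T^\vartheta)$ as $T\to\infty$. The balancing policy attains this order.
\end{theorem}

For example, take one resource and two fares with $\lambda_1<\rho<\lambda_1+\lambda_2$. If high fares arrive at a constant rate and the rate of low fares falls linearly to zero, the optimal regret is $\Theta(T^{1/3})$. Every exponent in $[0,1/2)$ occurs for some $\beta$.

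\begin{proof}
By Lemmas~\ref{lem:sharp} and~\ref{lem:repair}, it suffices to estimate the optimal tracking cost $\cC^\star$ for the hindsight target $Y$. The claim about the balancing policy then follows from Theorem~\ref{thm:main}. Lemma~\ref{lem:sharp}(ii) and \eqref{eq:rounding} give $\pos{Y-\bar x(N,b)}\le d\rmax/\gamma$, so
\begin{equation}\label{eq:proximity}
 Y=\bar x(N,T\rho)+O(1).
\end{equation}
Let $Q(s)$ count the arrivals strictly after the moment with time to go $s$. Put $W(s):=Q(s)-\mu(s)$ and $X(s):=N-W(s)$. The vector $X(s)$ is known at that moment, and $W(s)$ is independent of the past.

We use one maximal inequality. If $P$ is a compensated unit-rate Poisson process and $0<\delta\le1$, then $\exp(\pm\delta P(v)-\delta^2v)$ are supermartingales. Hence
\begin{equation}\label{eq:maximal}
 \Prob\Big(\sup_{v\ge0}\big(|P(v)|-\delta v\big)\ge x\Big)\le2e^{-\delta x},
 \qquad
 \E\sup_{v\ge0}\big(|P(v)|-\delta v\big)\le\frac2\delta .
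\end{equation}

\emph{Upper bound.} Put $\widehat Y(s):=\bar x(X(s),T\rho)$. When a type-$j$ request arrives with time to go $s$, choose the action $a\in\cA_j$ that maximizes $\widehat Y_a(s)-y_a$, where $y$ holds the current counts. These differences sum to $1+\mu_j(s)$. So after the choice, $y_a\le\widehat Y_a(s)+1-\mu_j(s)/K$. Applying this at the last use of $a$ shows that the final counts satisfy
\[
 (y_a-Y_a)^+\le1+\sup_s\big(\widehat Y_a(s)-Y_a-\mu_j(s)/K\big)^+ .
\]

By \eqref{eq:maximal} with a small fixed $\delta$, the event $\sup_s\|X(s)-T\lambda\|_1\le\eps_0T$ fails with probability $O(e^{-cT})$. The tracking cost is at most $\|N\|_1$, so by Cauchy--Schwarz the failure contributes $o(1)$. On this event, \eqref{eq:local} and \eqref{eq:proximity} give
\[
 \widehat Y_a(s)-Y_a\le C+C\sum_{i:\,i\to j}|W_i(s)| .
\]

Next, for $i\to j$ and $T\ge1$, we claim that
\begin{equation}\label{eq:rates}
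 \mu_j(s)\ge c\,T^{-\vartheta}\mu_i(s)-C\,T^{\vartheta}.
\end{equation}
This is immediate if $\beta_j\le\beta_i$. Otherwise put $s_0:=T^{-1/(2\beta_j-\beta_i)}$. For $s\ge s_0$ we have $\mu_j(s)/\mu_i(s)\ge(\lambda_j/\lambda_i)T^{-\vartheta}$. For $s<s_0$ we have $\mu_i(s)\le\lambda_iT^{2\vartheta}$. This proves \eqref{eq:rates}.

Combining the last three displays gives, on the same event,
\[
 (y_a-Y_a)^+\le CT^\vartheta+C\sum_i\sup_s\big(|W_i(s)|-\delta\mu_i(s)\big),\qquad \delta=c'T^{-\vartheta}\le1 .
\]
As a function of $\mu_i(s)$, the process $W_i(s)$ is a compensated unit-rate Poisson process. So \eqref{eq:maximal} yields $\cC^\star=O(T^\vartheta)$.

\emph{Lower bound.} Assume $\vartheta>0$. Take a pair $i\to j$ attaining it, and an action $a\in\cA_j$ for which $G_a$ depends on $\xi_i$. There is an open ball $U$ on which $G_a$ is linear with a gradient $g$ satisfying $g_i\ne0$. Let $s:=\delta T^{-1/(2\beta_j-\beta_i)}$ for a constant $\delta>0$. Then
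\[
 \sigma:=\sqrt{\mu_i(s)}=\sqrt{\lambda_i}\,\delta^{\beta_i/2}T^\vartheta,\qquad
 \mu_j(s)=\lambda_j\delta^{\beta_j}T^\vartheta .
\]
Fix $\delta$ so small that $\mu_j(s)\le|g_i|\sigma/100$.

Since $s\to0$, the vector $(X(s)-T\lambda)/\sqrt T$ converges in law to a nondegenerate Gaussian, and $W(s)/\sqrt T\to0$ in probability. With probability bounded away from zero, the first vector lies in the ball concentric with $U$ of half its radius. Condition on such a past and on the seed of an arbitrary rule.

By homogeneity, $G_a$ has gradient $g$ on $\sqrt T\,U$. So with conditional probability $1-o(1)$, equations \eqref{eq:local} and \eqref{eq:proximity} give $Y_a=z_1+g\cdot W(s)+O(1)$, where $z_1$ is already known. The rule can use $a$ at most $Q_j(s)$ more times. Thus, for a known number $z_2$,
\[
 |y_a-Y_a|\ge|g\cdot W(s)-z_2|-Q_j(s)-O(1).
\]
The coordinates of $W(s)$ are independent, and $W_i(s)/\sigma$ is asymptotically standard normal. Uniformly in $z_2$, the first term is therefore at most $|g_i|\sigma/2$ with probability at most $0.39+o(1)$. Markov's inequality gives $\Prob(Q_j(s)\ge|g_i|\sigma/10)\le0.1$.

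For large $T$, we conclude that $|y_a-Y_a|\ge|g_i|\sigma/3$ with conditional probability at least $1/2$. Finally, $\pos{y-Y}\ge|y_a-Y_a|$ because the coordinates of $y-Y$ sum to zero. Hence $\cC^\star=\Omega(T^\vartheta)$.
\end{proof}

\section{Dynamic matching}\label{app:matching}

In multi-way dynamic matching \citep{KAG24,Gupta24}, agents of $m$ types arrive and wait to be matched. Let $b_t\in\Z_+^m$ be the cumulative arrivals by period $t\le T$. We allow any adapted nondecreasing process with $\|b_T\|_1\le H$ for some integer $H$.

A match of type $e$ uses the agents $A_e\in\Z_+^m\setminus\{0\}$ and earns $r_e\ge0$. A matching policy chooses nondecreasing integer counts $x_t$ with $Ax_t\le b_t$, without anticipating the future. Its regret in period $t$ is
\[
 \Reg_t:=\E\big[\max\{r\cdot x:\ x\ge0\text{ integer},\ Ax\le b_t\}-r\cdot x_t\big].
\]
Regard each match type as a request type with two actions, \emph{match} and \emph{pass}. This defines genericity and $\Gamma$, with $K=2$.

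\begin{theorem}[Dynamic matching with arbitrary arrivals]\label{thm:matching}
Let the rewards be generic. For all weights $\omega_1,\dots,\omega_T>0$, there is a balancing policy for which $\sum_t\omega_t\Reg_t$ is at most $\Gamma$ times its infimum over all matching policies. For every $\eps>0$, a random choice among finitely many balancing policies satisfies
\[
 \max_t\Reg_t\le\Gamma\,\inf_\pi\max_t\Reg_t^\pi+\eps .
\]
\end{theorem}

\begin{proof}
Normalize the weights to sum to one, and draw an independent period $\tau$ with law $\omega$. Define an artificial demand process as follows. In each period $t\le\tau$, after $b_t$ is observed, $H$ requests of each type are presented. During period $t$, all that is revealed about $\tau$ is that $\tau\ge t$. Let $Y$ be the optimal solution over $\cX(N,b_\tau)$. No feasible matching uses a match type more than $H$ times, so the match coordinates of $Y$ form the hindsight matching for period $\tau$.

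Every matching policy defines a rule for this process. Lemma~\ref{lem:sharp}(i) holds on each sample path, so Corollary~\ref{cor:balanced} gives $\sum_t\omega_t\Reg_t\ge\gamma\,\cB(Y)$.

Conversely, run the balanced rule in every period $t$ as if $\tau\ge t$. Put each chosen match on a waiting list, as in the virtual system of \citet{NS19}. In every period, execute listed matches for as long as any of them fits.

At the end of period $\tau$, every match still on the list lacks agents of some type. If $\nu_i\ge1$ of them lack type $i$, then the chosen counts $y$ satisfy $(Ay)_i\ge b_{\tau,i}+\nu_i$. So \eqref{eq:blocked} holds, and with it the conclusion of Lemma~\ref{lem:repair}. Therefore $\sum_t\omega_t\Reg_t\le2(L+1)\rmax\,\cB(Y)$, which proves the first claim.

Let $V:=\inf_\pi\max_t\Reg_t^\pi$. Let $\mathcal S$ be the closed convex hull of the vectors $(\Reg_t)_{t\le T}$ of these balancing policies, which is compact. The first claim and continuity give $\min_{u\in\mathcal S}\omega\cdot u\le\Gamma V$ for every probability vector $\omega$. By the minimax theorem, some $u\in\mathcal S$ has $\max_tu_t\le\Gamma V$. Approximating $u$ by a finite convex combination completes the proof.
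\end{proof}

\end{document}
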